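\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}

\title[Random covers in arbitrarily small windows]{Spectral statistics on random covers of a closed negatively curved surface, in arbitrarily small windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

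\begin{document}

\begin{abstract}
Let $X$ be a closed surface of variable negative curvature. We study the variance, over random covers of degree $n\to\infty$, of the smoothed number of eigenvalues of $\sqrt\Delta$ in a window of width $1/L$ around $\lambda$. Moy proved that energy averages of this variance approach the GOE or GUE value when $1\ll L\le c_0\log\lambda$. We remove the upper bound on $L$, and we show that no energy average is needed once $L\gg\log\lambda$: for all $\lambda\ge\lambda_0$ and $L\ge1$, the variance differs from the random matrix value by $\cO((\log\lambda/L)^2)$. In particular it converges as $L\to\infty$ at every fixed large energy, as Naud showed for hyperbolic surfaces.

The logarithmic threshold is optimal. For any prescribed $L=o(\log\lambda)$ tending to infinity, convergence without averaging fails for a generic metric. The results hold for all unitary twists, and come with a central limit theorem.
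\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Reminders on quantum chaos}
Bohigas, Giannoni and Schmit \cite{BGS} conjectured that the eigenvalues of a generic system with chaotic classical limit fluctuate like those of large Gaussian matrices. The relevant ensemble is the orthogonal one (GOE) in the presence of time reversal symmetry, and the unitary one (GUE) in its absence. For the operator $\sqrt\Delta$ on a closed negatively curved surface, the mean spacing near $\lambda$ has order $1/\lambda$. Berry's analysis \cite{Berry} suggests that the number of eigenvalues in a window of width $1/L$ has the random matrix variance throughout the range $1\ll L\ll\lambda$. This is not known for any surface, and arithmetic surfaces behave differently \cite{LS}. One is thus led to study ensembles of surfaces.

\subsection{Random surfaces and spectral statistics}

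\subsubsection{The setting}
Let $X=\Gamma\backslash M$ be a closed, connected, oriented surface of negative curvature, with universal cover $M$. A uniformly chosen element of $\operatorname{Hom}(\Gamma,\mathfrak S_n)$ defines a random cover $X_n\to X$ of degree $n$ \cite{MNP}. Fix a finite dimensional unitary representation $\rho$ of $\Gamma$, with character $\chi_\rho$, and let $\lambda_j^2$, $\lambda_j\ge0$, be the eigenvalues of the Laplacian on $X_n$ twisted by $\rho$. Fix a real even function $\psi$ with $\widehat\psi$ smooth and supported in $[-1,1]$, and put
\[
N_n(\lambda,L)=\sum_j\psi(L(\lambda-\lambda_j))+\psi(L(\lambda+\lambda_j)),\qquad
\Sigma^2(\lambda,L)=\lim_{n\to\infty}\operatorname{Var}N_n(\lambda,L).
\]
The limit exists for all $\lambda,L>0$ \cite[\S6.2]{Moy}. It is to be compared with
\[
\Sigma^2_\rho=m_\rho\int_0^\infty t\,\widehat\psi(t)^2\,dt,
\]
where $m_\rho$ is the multiplicity of the trivial representation in $(\rho\oplus\bar\rho)^{\otimes2}$. If $\rho$ is an Abelian character, then $m_\rho=4$ and $\Sigma^2_\rho=\Sigma^2_{\rm GOE}$ when $\rho^2=1$, while $m_\rho=2$ and $\Sigma^2_\rho=\Sigma^2_{\rm GUE}$ otherwise. In general, $\Sigma^2_\rho$ is the constant of \cite[Theorem 1.5]{Moy} for the closure of $\rho(\Gamma)$.

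\subsubsection{Earlier results}
Rudnick \cite{Rud} obtained the GOE variance for Weil--Petersson random surfaces; see also \cite{RW,MM}. For random covers of a \emph{hyperbolic} surface, Naud \cite{Naud} proved convergence to the GOE or GUE variance as $L\to\infty$ at fixed energy, and Maoz \cite{Maoz2} proved a central limit theorem. Kim and Tao \cite{KT} point out that, in this case, the polynomial method allows $L$ to be a power of $n$. These works rest on the Selberg trace formula, which is exact.

In variable curvature the result to improve is that of Moy \cite[Theorems 1.3 and 1.5]{Moy}. It states that $\Sigma^2(\cdot,L)$ converges to $\Sigma^2_\rho$ on average over the energy, as $\lambda\to\infty$ with $1\ll L\le c_0\log\lambda$. The upper bound comes from remainders of size $\lambda^{-1/2}e^{CL}$ in the Gutzwiller trace formula. It excludes most of Berry's range, and it prevents one from fixing the energy. The recent work \cite{Moy26} on random perturbations of Anosov systems is subject to the same logarithmic restriction.

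\subsection{Main results}

\subsubsection{Asymptotics for the variance}
Let $\cP$ be the set of oriented primitive closed geodesics. Write $\ell(\gamma)$ for the length and $P_\gamma$ for the linearized Poincar\'e map of $\gamma$, and $|I-P_\gamma|=|\det(I-P_\gamma)|$. As in \cite{Moy}, set
\[
\Sigma^2_{\rm osc}(\lambda,L)=\frac1{L^2}\sum_{\gamma\in\cP}\big(2\Re\chi_\rho(\gamma)\big)^2\,
\frac{\ell(\gamma)^2\,\widehat\psi(\ell(\gamma)/L)^2}{|I-P_\gamma|}\cos(2\lambda\ell(\gamma)).
\]

\begin{thm}\label{main}
There are $\lambda_0\ge3$, depending on $X$ and $\rho$, and $C>0$, depending also on $\psi$, such that the following holds for all $\lambda\ge\lambda_0$ and all $L\ge1$.
\begin{enumerate}[\normalfont(i)]
\item \textbf{Uniform expansion.}
$\big|\Sigma^2(\lambda,L)-\Sigma^2_\rho-\Sigma^2_{\rm osc}(\lambda,L)\big|\le CL^{-2}$.
\item \textbf{Convergence without averaging.}
\[
\big|\Sigma^2(\lambda,L)-\Sigma^2_\rho\big|\le C\Big(\frac{\log\lambda}{L}\Big)^2 .
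\]
In particular, $\lim_{L\to\infty}\Sigma^2(\lambda,L)=\Sigma^2_\rho$ for every fixed $\lambda\ge\lambda_0$.
\item \textbf{Quadratic convergence on average.} For every $\delta>0$,
\[
\frac1\delta\int_\lambda^{\lambda+\delta}\big|\Sigma^2(\mu,L)-\Sigma^2_\rho\big|^2\,d\mu\le C\Big(\frac1L+\frac1{\delta L}\Big).
\]
\end{enumerate}
\end{thm}

Item (iii) gives both averaged statements of \cite[Theorem 1.3]{Moy} for every $L\to\infty$. It also shortens the averaging interval in the quadratic statement from $\delta\gg1$ to $\delta\gg1/L$. The theorem covers the whole range $1\ll L\ll\lambda$ and continues beyond it, which is possible because the mean spacing on $X_n$ vanishes as $n\to\infty$.

\subsubsection{Optimality of the threshold}
Oscillations of $\Sigma^2$ are exhibited in \cite[\S6.4]{Moy} by Dirichlet's principle, at energies that may be doubly exponential in $L$. For generic metrics they occur all the way up to the threshold in (ii).

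\begin{thm}\label{sharp}
Let $L(\lambda)\to\infty$ with $L(\lambda)=o(\log\lambda)$. For a residual set of smooth negatively curved metrics on $X$,
\[
\liminf_{\lambda\to\infty}\Sigma^2(\lambda,L(\lambda))=0,\qquad
\limsup_{\lambda\to\infty}\Sigma^2(\lambda,L(\lambda))=2\Sigma^2_\rho .
\]
\end{thm}

\subsubsection{The Central Limit Theorem}

\begin{thm}\label{clt}
Let $\lambda^{(k)}\ge\lambda_0$ and $L_k/\log\lambda^{(k)}\to\infty$; the energy may be constant. As $n\to\infty$ and then $k\to\infty$, the centered variable $N_n(\lambda^{(k)},L_k)-\mathbf EN_n(\lambda^{(k)},L_k)$ converges in distribution to a centered Gaussian of variance $\Sigma^2_\rho$.
\end{thm}

\begin{rem}\label{limits}
Some lower bound on $\lambda$ is necessary. If $\lambda^2$ lies below the spectrum of $M$, whose bottom is positive, then $\Sigma^2(\lambda,L)\to0$ as $L\to\infty$ (see \S\ref{largen}). We do not determine the limit at energies $\lambda<\lambda_0$ in the spectrum. As in \cite{Naud,Moy}, the limit $n\to\infty$ is taken first, and we make no claim about the conjecture of \cite{BGS} for an individual surface.
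\end{rem}

\subsection{Outline of the proof}
The variance is essentially a sum of squares, with one term for each closed geodesic. At fixed energy, no finite order of the semiclassical expansion describes all these terms, since errors accumulate along long orbits.

\subsubsection{An exact amplitude}
We correct a WKB parametrix on $M$ inside the exponential, by a fixed point argument. The correction involves integrals over points far from the geodesic joining $x$ to $y$. These do not converge absolutely at real energy, and we control them by Dolgopyat's method \cite{Dol}. The outcome is that the Green function $G_z(x,y)$ is the WKB term multiplied by the exponential of an almost additive function. This function is associated with a H\"older potential $\Psi_z=\cO(1/|z|)$ on the unit tangent bundle.

\subsubsection{Fluxes}
We express the contribution of a closed geodesic as a flux through a line orthogonal to its axis. This gives bounds that are polynomial in $L$, which dispose of low energies. It also gives a Gutzwiller formula for orbits of any length, with the amplitude corrected by $\exp\int_\gamma\Psi_z$.

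\subsubsection{The sum rule}
We do not know $\Psi_z$ explicitly. However, self-adjointness forces the squared corrected amplitudes to have topological pressure exactly zero at real energies. The sum over closed geodesics then has the singularity $-\log|s-s'|$ in the two energies, and this singularity alone determines the random matrix variance.

\subsubsection{Related ideas}
The use of the parametrix on the universal cover goes back to B\'erard \cite{Ber}; for long time WKB constructions see \cite{AN,Schubert}. A H\"older potential of zero pressure attached to the Green function appears, at the bottom of the spectrum, in the work of Gou\"ezel--Lalley \cite{GL} and Ledrappier--Lim \cite{LL}, where the Green function is positive. Our fixed point argument is a relative of the stability of extended states on trees \cite{Klein}. The flux identity is a form of the Feynman--Hellmann formula, and polynomial bounds for traces over conjugacy classes are in the spirit of Puschnigg \cite{Pus}.

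\subsection{Notations}
We use $\widehat f(t)=\frac1{2\pi}\int e^{-its}f(s)\,ds$. Positive constants $C,c$ may change from line to line. Rescaling the metric only rescales $\lambda$ and $L$, so in \S\S\ref{sec2}--\ref{sec7} we assume that all closed geodesics have length at least $10$.

The positive Laplacian on $M$ is denoted by $H$. We write $d=d(x,y)$ for the distance and $j(x,y)=j(y,x)$ for the density of the area in polar coordinates. The radial derivative is $\partial_r=\langle\nabla_xd,\nabla_x\rangle$, so that $H_xd=-\partial_r\log j$. Functions on $M\times M$ are always invariant under the diagonal action of $\Gamma$, and may be tensor valued.

The geodesic flow is $\phi^t$, and $v_t$ is the base point of $\phi^tv$. Let $r^u$ be the expansion rate of unstable Jacobi fields and $\Lambda_\gamma=\exp\int_\gamma r^u\ge e^{c\ell(\gamma)}$. Then $|I-P_\gamma|=\Lambda_\gamma(1-\Lambda_\gamma^{-1})^2$, and by \cite[Lemma 5.2]{Moy}
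\begin{equation}\label{count}
\sum_{\gamma\in\cP,\ T\le\ell(\gamma)\le T+1}\ell(\gamma)\Lambda_\gamma^{-1}\le C\qquad(T\ge0).
\end{equation}

\subsection{Organization of the paper}
Sections \ref{sec2} and \ref{sec3} contain the geometric and dynamical estimates. The Green function is constructed in \S\ref{sec4} and the trace formula is proved in \S\ref{sec5}. Theorems \ref{main}, \ref{clt} and \ref{sharp} are proved in \S\ref{sec6}, \S\ref{sec7} and \S\ref{sec8}, respectively.

\section{Two-point functions on the universal cover}\label{sec2}

\subsection{Symbols}
Consider smooth functions on $\{d\ge1/4\}$. We write $q\in\cS$ if $q$ and all its derivatives are bounded and, for some $c>0$, every derivative involving $y$ is $\cO(e^{-cd})$. We write $b\in\cS^1$ if all derivatives of positive order are bounded and, for some $c>0$, those involving both $x$ and $y$ are $\cO(e^{-cd})$. The class $\cS$ is stable under products and derivatives. The class $\cS^1$ is symmetric in $x,y$, and $\nabla_x\cS^1\subset\cS$.

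\begin{lem}\label{symbols}
We have $d\in\cS^1$. If $b$ is smooth and $\partial_rb\in\cS$, then $b\in\cS^1$. In particular $\log j\in\cS^1$.
\end{lem}

\begin{proof}
By cocompactness it suffices to estimate derivatives at a pair $(x^0,y^0)$ with $d\ge10$. Cut $[y^0,x^0]$ into $m$ equal segments of length between $1$ and $2$, and erect perpendicular geodesics at the interior division points. For $(x,y)$ near $(x^0,y^0)$, the segment $[y,x]$ meets the $i$-th perpendicular at a point $p_i$, with arclength coordinate $t_i$. Put $p_0=y$ and $p_m=x$. Then $(t_i)$ is a critical point of $\sum d(p_i,p_{i+1})$.

By the second variation formula, each segment contributes to the Hessian a block
\[
\frac1j\begin{pmatrix}j_1'&-1\\-1&j_2'\end{pmatrix}.
\]
Here $j\asymp1$, and $j_1',j_2'$ are the final derivatives of the two Jacobi fields that start from an endpoint with data $(0,1)$. Negative curvature gives $j_1',j_2'\ge1+c$. The Hessian is therefore tridiagonal and uniformly diagonally dominant, and its inverse has entries $\cO(e^{-2c|i-k|})$ for some $c>0$.

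Differentiate the critical point equation. Each derivative of $(t_i)$ at $(x^0,y^0)$ solves a linear system with this matrix. The $i$-th right-hand side is a polynomial, with bounded coefficients, in lower order derivatives of $p_{i-1},p_i,p_{i+1}$ and in derivatives of the endpoints. By induction, a derivative of $p_i$ is $\cO(e^{-c(m-i)})$ if it involves $x$, is $\cO(e^{-ci})$ if it involves $y$, and is $\cO(e^{-cm})$ if it involves both. Now
\[
d=\sum_{i\ge0}d(p_i,p_{i+1}),\qquad b(x,y)=b(p_1,y)+\sum_{i\ge1}\int_{[p_i,p_{i+1}]}(\partial_rb)(\cdot,y).
\]
By the chain rule, the derivatives of the $i$-th summands obey the same three bounds, with a smaller $c$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{Almost additive functions}
Only finitely many symbols will be used. We fix $\alpha>0$ so small that all of them decay at rate $2\alpha$ in the above definitions. Let $\cX$ be the space of continuous functions $F$ on $M\times M$, with $\nabla_yF$ continuous, for which
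\[
\|F\|_\cX=\sup|F|+\sup_y|F(\cdot,y)|_{1/2}+\sup e^{\alpha d}|\nabla_yF|<\infty .
\]
Here $|\cdot|_{1/2}$ is the H\"older seminorm of exponent $1/2$ on unit balls. This is a Banach algebra. Let $\cA$ be the space of $C^1$ functions $U$ with
\[
\|U\|_\cA=\|\nabla_xU\|_\cX+\sup_{x=y}\big(|U|+|\nabla_yU|\big)<\infty .
\]
Integrating along geodesics gives $|\nabla_yU|\le C\|U\|_\cA$ and $|U|\le C\|U\|_\cA(1+d)$. We fix a smooth cutoff $\chi_0(d)$, equal to $0$ for $d\le1/4$ and to $1$ for $d\ge1/2$. Multiplication by $\chi_0$ sends our symbols in $\cS^1$ to $\cA$.

Since triangles are thin, if $o$ lies at bounded distance from $[x,y]$ then
\begin{equation}\label{thin}
d(x',y')\ge d(x',o)+d(o,y')-C\qquad\text{for }x'\in[o,x],\ y'\in[o,y].
\end{equation}

\begin{lem}\label{cocycle}
There is $\beta>0$ such that the following holds. All $C^\beta$ norms and implied constants are bounded by $C\|F\|_\cX$ or $C\|U\|_\cA$.
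\begin{enumerate}[\normalfont(a)]
\item For $F\in\cX$, the limit $F_\infty(v)=\lim_{t\to\infty}F(v_0,v_{-t})$ belongs to $C^\beta(SX)$, and $F(v_r,v_0)=F_\infty(\phi^rv)+\cO(e^{-\alpha r})$ for $r\ge0$.
\item For $U\in\cA$, put $\Psi[U](v)=\langle(\nabla_xU)_\infty(v),v\rangle$. There is $h\in C^\beta(SX)$, linear in $U$, with
\[
U(v_r,v_0)=\int_0^r\Psi[U](\phi^tv)\,dt+h(v)+\cO(e^{-\alpha r}).
\]
\item If $o$ lies at bounded distance from $[x,y]$, then $U(x,y)=U(x,o)+U(o,y)+\cO(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following elementary fact.
\begin{equation}\label{holder}
\text{If $\|A_t\|_{C^{\beta'}}\le e^{Ct}$ and $|A_t-A|\le e^{-\alpha t}$ for all $t\ge0$, then $\|A\|_{C^\beta}\le C$,}
\end{equation}
with $\beta>0$ depending on $\beta',C,\alpha$. To see it, compare $A$ with $A_t$, choosing $t$ proportional to $|\log\operatorname{dist}(v,v')|$. Item (a) follows by integrating $\nabla_yF$ along the orbit. By (a), the $r$-derivative of $U(v_r,v_0)$ is $\Psi[U](\phi^rv)+\cO(e^{-\alpha r})$, and (b) follows by integration and \eqref{holder}. For (c), integrate $\nabla_x\nabla_yU$ over $[o,x]\times[o,y]$ and use \eqref{thin}.
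\end{proof}

Note that $\Psi[\chi_0d]=1$ and $\Psi[\chi_0\log j]=r^u$.

\section{Equidistribution results for complex potentials}\label{sec3}

Let $\sigma$ be a finite dimensional unitary representation of $\Gamma$, containing the trivial representation $m(\sigma)$ times. For complex $\Psi,A,B\in C^\beta(SX)$ and $\Im\zeta>\|\Psi\|_\infty$, set
\begin{align*}
\mathcal C(\zeta,\Psi;A,B)&=\int_0^\infty e^{i\zeta r}\int_{SX}A(v)\,e^{\int_0^r\Psi(\phi^tv)dt}B(\phi^rv)\,dv\,dr,\\
Z_\sigma(\zeta,\Psi)&=\sum_{\gamma\in\cP}\chi_\sigma(\gamma)\Lambda_\gamma^{-1}e^{i\zeta\ell(\gamma)+\int_\gamma\Psi},
\end{align*}
where $dv$ is the Liouville measure.

\begin{prop}\label{dyn}
There are $\kappa>0$ and $\xi_0\ge2$ such that the following holds on the domain $\mathcal D=\{-\kappa<\Im\zeta<3,\ \|\Psi\|_{C^\beta}<\kappa\}$.
\begin{enumerate}[\normalfont(a)]
\item $\mathcal C$ extends holomorphically to $\mathcal D\cap\{\Re\zeta>\xi_0\}$, where it is $\cO(|\zeta|\,\|A\|_{C^\beta}\|B\|_{C^\beta})$.
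\item There is a holomorphic function $\Pr(\Psi)=\cO(\|\Psi\|_{C^\beta})$, equal for real $\Psi$ to the topological pressure of $-r^u+\Psi$, such that
\[
R(\zeta,\Psi)=Z_\sigma(\zeta,\Psi)+m(\sigma)\log\big(-i\zeta-\Pr(\Psi)\big)
\]
extends holomorphically to $\mathcal D$ and is $\cO((1+|\zeta|)^{1/2})$.
\item For real $\xi>\xi_0$ we have $\partial_\zeta^2Z_\sigma(\xi,0)=\cO(\log^2\xi)$.
\end{enumerate}
\end{prop}

The methods are those of Dolgopyat \cite{Dol} and Pollicott--Sharp \cite{PS}. We include a proof because we need complex potentials and twists. Since the reference measure is smooth, the main estimate follows from an $L^2$ argument, as in \cite{Tsu}.

\subsection{Symbolic dynamics}
We recall the coding of the geodesic flow of a surface \cite{Rat,Dol,PS}; for the regularity of the foliations see \cite{HK}. There are finitely many $C^1$ rectangles $I_i\times S_i$, transverse to the flow, with coordinates $(u,s)$ and the following properties.
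\begin{itemize}
\item $I_i$ is a strong unstable segment, vertical segments are strong stable, and horizontal segments lie in weak unstable leaves.
\item The return time $\tau$ depends only on $u$. The return map $\widehat T$ covers a mixing, expanding, piecewise $C^{1+\varepsilon}$ Markov map $T$ of $\bigsqcup I_i$.
\item The differential of the contact form restricts to an invariant area $a(u,s)\,du\,ds$, with $a$ positive and H\"older. The Liouville measure is its suspension.
\item With finitely many exceptions, periodic orbits of $T$ correspond bijectively to elements $\gamma\in\cP$. Along an orbit of period $n$ we have $|(T^n)'|=\Lambda_\gamma$ and $\tau_n=\ell(\gamma)$, where the subscript denotes a Birkhoff sum. The holonomy $\sigma(\gamma)$ is the product of unitary matrices $\sigma(u)$ that depend only on the branch of $T$.
\end{itemize}

Fix $\theta<1$ close to $1$. Let $|h|_\theta$ be the least constant such that $h$ oscillates by at most $|h|_\theta\theta^k$ on each cylinder of generation $k$, and put $\|h\|_\theta=\|h\|_\infty+|h|_\theta$. By Sinai's lemma \cite[Chapter 1]{PP}, $\int_0^\tau\Psi\circ\phi^t\,dt$ is cohomologous to a function $\Psi^+(u)$. Both $\Psi^+$ and the transfer function are linear in $\Psi$, with symbolic H\"older norms $\cO(\|\Psi\|_{C^\beta})$. Define
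\[
\cL h(u)=\sum_{Tu'=u}|T'(u')|^{-1}e^{i\zeta\tau(u')+\Psi^+(u')}\sigma(u')h(u').
\]
Let $\cL_0$ be the scalar operator with $\zeta=0$ and $\Psi=0$. The Ruelle--Perron--Frobenius theorem gives
\begin{equation}\label{rpf}
\|\cL_0^nh\|_\infty\le C\|h\|_{L^1}+Ce^{-cn}\|h\|_\theta .
\end{equation}

\subsection{Dolgopyat's estimate}
In the rest of this section, the constants in the exponents do not depend on $\kappa$, provided $\kappa$ is small.

\begin{lem}\label{dolg}
On $\mathcal D\cap\{|\Re\zeta|>\xi_0\}$ we have $\|\cL^n\|_\theta\le C|\zeta|^2e^{-cn}$ for all $n\ge0$.
\end{lem}

\begin{proof}
Write $\xi=\Re\zeta$. Bounded distortion gives
\begin{equation}\label{LY}
\|\cL^nh\|_\infty\le Ce^{C\kappa n}\|h\|_\infty,\qquad
|\cL^nh|_\theta\le Ce^{C\kappa n}\big(|\xi|\,\|h\|_\infty+\theta^n|h|_\theta\big).
\end{equation}
Suppose $\|h\|_{(\xi)}:=\|h\|_\infty+|h|_\theta/|\xi|\le1$, and take $n=\lceil A\log|\xi|\rceil$ with $A$ large and fixed. On $I_i$ we write $\cL^nh=\sum_we^{i\xi\tau_n\circ w}g_w$, where $w$ runs over the inverse branches of $T^n$. The map $\widehat T^n$ sends the part of the section above $w(I_i)$ onto a strip $I_i\times S_w$. The intervals $S_w$ have disjoint interiors, and $|S_w|\asymp|w'|$ by conservation of area. Hence $|S_w|\le|\xi|^{-1}$ and $\|g_w\|_\theta\le Ce^{C\kappa n}|S_w|$.

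The strong unstable segment $w(I_i)$ is carried to a curve $I_i\times\{s_w\}$ with $s_w\in S_w$. Along this curve the contact form equals $d(\tau_n\circ w)$, and it vanishes on vertical segments. By Stokes' theorem, the phase $\Phi=\tau_n\circ w_1-\tau_n\circ w_2$ satisfies
\[
\Phi'(u)=\pm\int_{s_{w_1}}^{s_{w_2}}a(u,s)\,ds .
\]
Suppose $|s_{w_1}-s_{w_2}|\ge|\xi|^{-1/2}$. Approximate $\langle g_{w_1},g_{w_2}\rangle/\Phi'$ by a function constant on each of the $\cO(e^{Ck})$ cylinders of generation $k$, and integrate $\Phi'e^{i\xi\Phi}$ exactly. This gives
\[
\Big|\int_{I_i}e^{i\xi\Phi}\langle g_{w_1},g_{w_2}\rangle\,du\Big|\le C\big(\theta^k+e^{Ck}|\xi|^{-1/2}\big)\|g_{w_1}\|_\theta\|g_{w_2}\|_\theta ,
\]
and we take for $k$ a small multiple of $\log|\xi|$. Over the remaining pairs, $\sum|S_{w_1}||S_{w_2}|\le C|\xi|^{-1/2}$. Therefore $\|\cL^nh\|_{L^2}\le Ce^{C\kappa n}|\xi|^{-c}$.

Next, $|\cL^{2n}h|\le e^{C\kappa n}\cL_0^n|\cL^nh|$. So \eqref{rpf} and \eqref{LY} give $\|\cL^{2n}h\|_\infty\le Ce^{C\kappa n}|\xi|^{-c}$, and one more use of \eqref{LY} gives the same bound for $\|\cL^{3n}h\|_{(\xi)}$. If $\kappa$ is small and $\xi_0$ is large, this is at most $|\xi|^{-c/2}$. The lemma follows by iteration and \eqref{LY}.
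\end{proof}

\subsection{Proof of Proposition \ref{dyn}}
(a) Take $\sigma$ trivial and normalize $\|A\|_{C^\beta}=\|B\|_{C^\beta}=1$. Following \cite{Pol}, split $\mathcal C$ according to the number $n$ of returns to the section. The term $n=0$ is holomorphic and bounded. For $n\ge1$ the term is
\[
\int\widehat A\;e^{i\zeta\tau_n+\Psi^+_n}\;\widehat B\circ\widehat T^n\;a\,du\,ds .
\]
Here $\widehat A,\widehat B$ are weighted integrals of $A,B$ over one flight, multiplied by exponentials of the transfer function. They are bounded, with symbolic H\"older norms $\cO(|\zeta|)$. In particular the term is $\cO(e^{C\kappa n})$.

Let $k=\lfloor n/2\rfloor$. As vertical segments are contracted, $\widehat B\circ\widehat T^k$ is within $\cO(|\zeta|e^{-ck})$ of a bounded function $B_k(u)$. After this replacement the term becomes
\[
\int B_k\,e^{i\zeta\tau_k+\Psi_k^+}\,\cL^{n-k}\Big(\int\widehat A\,a\,ds\Big)du .
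\]
By Lemma \ref{dolg}, the $n$-th term is $\cO(|\zeta|^3e^{-cn})$. A geometric mean of the two bounds is $\cO(|\zeta|e^{-cn})$ for $\kappa$ small, and we can sum over $n$.

(b) Let $z_n$ be the sum, over the fixed points of $T^n$, of the trace of the product of the weights of $\cL$ along the orbit. Then $Z_\sigma-\sum_nz_n/n$ is holomorphic and bounded on $\mathcal D$, because it only involves iterated orbits and the finitely many exceptions. Ruelle's lemma \cite{PS}, \cite[Chapter 10]{PP} states that
\[
|z_n|\le C(1+|\zeta|)\sum_{k=1}^n(\theta e^{C\kappa})^k\|\cL^{n-k}\|_\theta .
\]
For $|\Re\zeta|>\xi_0$ we obtain $|z_n|\le C|\zeta|^3e^{-cn}$. Also $|z_n|\le Ce^{C\kappa n}$, so a geometric mean gives $|z_n|\le C|\zeta|^{1/2}e^{-cn}$. This proves (b) at high frequency.

At bounded frequency we use that $\exp(-\sum z_n/n)$ extends holomorphically to $\mathcal D$ when $\kappa$ is small \cite{Rue}, \cite[Chapters 8 and 10]{PP}. For $\Psi=0$, replacing $\Lambda_\gamma$ by $|I-P_\gamma|$ does not change its zeros near the real axis. These zeros are therefore the Pollicott--Ruelle resonances of the twisted flow \cite{DZ}. By \cite[Lemma 5.4]{Moy}, the only possible real one is $0$, with multiplicity $m(\sigma)$.

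It suffices to treat two cases. If $m(\sigma)=0$, there are no zeros with $|\Re\zeta|\le\xi_0$ once $\kappa$ is small. If $\sigma$ is the trivial character, the implicit function theorem gives a single simple zero, which we write $\zeta=i\Pr(\Psi)$. For real $\Psi$ the series has positive terms on the imaginary axis, so this zero lies at its abscissa of convergence. That abscissa is the pressure.

(c) On the disc $|\zeta-\xi|\le\kappa/2n$ we have $|z_n(\zeta,0)|\le C\min(1,\xi^3e^{-cn})$. By Cauchy's inequality, $|\partial_\zeta^2Z_\sigma(\xi,0)|\le C+C\sum_nn\min(1,\xi^3e^{-cn})=\cO(\log^2\xi)$. \qed

\section{The Green function at high energy}\label{sec4}

Let $G_z(x,y)$ be the kernel of $(H-z^2)^{-1}$ for $\Im z>0$, and put $\fa(z)=e^{i\pi/4}(8\pi z)^{-1/2}$. In this section and the next, $\lambda=\Re z$.

\begin{prop}\label{green}
There are $\lambda_1>0$ and $\kappa_1\in(0,\kappa/4)$ such that, for $x\ne y$, $G_z(x,y)$ extends holomorphically to $\Omega=\{\Re z>\lambda_1,\ -\kappa_1<\Im z<1\}$. For $d\ge1$,
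\[
G_z=\fa(z)\,j^{-1/2}\,e^{izd+U_z},
\]
where $z\mapsto U_z\in\cA$ is holomorphic and $\|U_z\|_\cA\le C/\lambda$. Moreover, $\Psi_z=\Psi[U_z]$ satisfies
\begin{equation}\label{ward}
\Pr(2\Re\Psi_s)=0\qquad\text{for all real }s>\lambda_1 .
\end{equation}
\end{prop}

Below, $D$ denotes an absolute exponent, which may increase finitely many times. It does not depend on the order $N$ of the parametrix, whereas $C,\alpha,\beta,\kappa$ may. We choose $N$ first, then $\alpha$, $\beta$ and $\kappa$, then $\kappa_1$ small, and finally $\lambda_1$ large.

\subsection{The parametrix}
Hadamard's parametrix for $H-z^2$ \cite[\S17.4]{Hor} is a finite sum
\[
K^{\rm loc}=\sum_ka_k(x,y)\,(d/z)^k\,\mathsf h_k(zd),\qquad a_0=\tfrac i4(d/j)^{1/2},
\]
where the $a_k$ are smooth and the $\mathsf h_k$ are the Hankel functions of the first kind. With enough terms, it has the following properties on $\{d\le2\}$. First, $(H_x-z^2)K^{\rm loc}-\delta_y=\cO(\lambda^{-N})$ in $C^2$. Second, $|\nabla_x^kK^{\rm loc}|\le C\lambda^Dd^{-k}(1+|\log d|)$ for $k\le2$. Third, for $1/4\le d\le2$ there is a differentiable expansion
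\[
K^{\rm loc}=\fa(z)\exp\Big(izd+\sum_{k=0}^Nz^{-k}b_k+\cO(\lambda^{-N-1})\Big),\qquad b_0=-\tfrac12\log j .
\]
Substitution in the equation gives
\[
2i\,\partial_rb_{k+1}=H_xb_k-\sum_{l=0}^k\langle\nabla_xb_l,\nabla_xb_{k-l}\rangle ,
\]
where scalar products are complex bilinear. We extend the $b_k$ to $\{d\ge1/4\}$ by solving these transport equations. By Lemma \ref{symbols} and induction, $b_k\in\cS^1$. Set
\[
S=\chi_0(d)\Big(izd+\sum_{k=0}^Nz^{-k}b_k\Big),\qquad K=\fa(z)e^S,\qquad B=\chi_1(d)(K^{\rm loc}-K),
\]
where $\chi_1=1$ for $d\le3/4$ and $\chi_1=0$ for $d\ge1$. The kernel $K$ is smooth and never vanishes. We have $\|S\|_\cA\le C\lambda$ and $\|\Re S\|_\cA\le C$. Define $q_0,q_1$ by
\[
(H_x-z^2)(K+B)=\delta_y+q_0K,\qquad(H_x-z^2)K=q_1K .
\]
For $d\ge1$, both are equal to $H_xS-\langle\nabla_xS,\nabla_xS\rangle-z^2$, which is $\cO(\lambda^{-N})$ in $\cS$. With
\[
[q]=\sup\Big(|q|+|\nabla_xq|+e^{2\alpha d}\big(|\nabla_yq|+|\nabla_x\nabla_yq|\big)\Big),
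\]
we therefore have
\begin{equation}\label{qbounds}
[q_0]\le C\lambda^{D-N},\qquad[q_1]+[\nabla_xS]\le C\lambda^D .
\end{equation}

\subsection{Integrals away from a geodesic}
Put $k(x,p,y)=e^{S(x,p)+S(p,y)-S(x,y)}$. Given $x,y$, define $t(p)\in[0,d]$ and $r(p)\ge0$ by
\[
d(x,p)=t(p)+r(p),\qquad d(p,y)=d-t(p)+r(p).
\]
Up to bounded errors, $p$ branches off $[x,y]$ at distance $t(p)$ from $x$, and lies at depth $r(p)$. The gradient of $t$ is bounded by the angle at $p$, so $|\nabla t|\le Ce^{-2\alpha r}$ if $\alpha$ is small. For a Lipschitz function $m$ on $M$ and an integer $0\le i\le d+1$, let
\[
\|m\|_i=\sup_{|t(p)-i|\le1}\big(|m|+e^{2\alpha r}|\nabla m|\big).
\]

\begin{lem}\label{branch}
Let $F\in\cX$, and let $m$ depend holomorphically on $z\in\Omega$. The integral
\[
\int_Mm(p)\,k(x,p,y)F(p,y)\,dp
\]
converges absolutely for $\Im z>1/2$. It extends holomorphically to $\Omega$, where it is bounded by $C\lambda^D\|F\|_\cX\sum_i\|m\|_i$. Moreover, on $\Omega$,
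\begin{equation}\label{absolute}
\int_{|t(p)-i|\le1}|k(x,p,y)|\,e^{-\alpha r(p)}\,dp\le C .
\end{equation}
\end{lem}

\begin{proof}
Use the partition of unity $\omega_i(p)=\max(0,1-|t(p)-i|)$ and fix $i$. Let $o$ be within distance $1$ of the point of $[x,y]$ at distance $\min(i,d)$ from $x$. If $|t(p)-i|\le1$, then $o$ lies at bounded distance from the three sides of the triangle $xpy$, and $d(o,p)=r(p)+\cO(1)$. Write
\[
k=e^{S(p,o)+S(o,p)}e^{E},\qquad E=S(x,p)-S(o,p)+S(p,y)-S(p,o)-S(x,y).
\]
Lemma \ref{cocycle}(c), applied to $\Re S$, shows that $\Re E=\cO(1)$. Integrating the mixed derivative of $S$ along $[o,x]$ and $[o,y]$, and using \eqref{thin}, gives $|\nabla_pE|\le C\lambda e^{-2\alpha d(o,p)}$. Also $|\nabla_oE|\le C\lambda$.

For $R=d(o,p)\ge1$ we have
\[
j(o,p)\,e^{S(p,o)+S(o,p)}=e^{2izR+U(p,o)},\qquad\|U\|_\cA\le C/\lambda ,
\]
where $U(p,o)=\chi_0\sum_{k\ge1}z^{-k}(b_k(p,o)+b_k(o,p))$. The right-hand side has modulus at most $Ce^{(-2\Im z+C/\lambda)R}$. In polar coordinates about $o$, this proves the absolute convergence and \eqref{absolute}.

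Now average over $o$ against a smooth probability density $\eta(o)$ on the unit ball. Polar coordinates $o=v_0$, $p=v_R$ then produce the Liouville measure. Up to the harmless part $R\le1$, the $i$-th piece of the integral is
\begin{equation}\label{piece}
\int_1^\infty\int_{SM}\eta(v_0)\,W(v_0,v_R)\,e^{2izR+U(v_R,v_0)}\,F(v_R,y)\,dv\,dR,\qquad W=\omega_i\,m\,e^E .
\end{equation}
By the bounds on $E$ and \eqref{holder}, we have $W(v_0,v_R)=W_\infty(v)+\cO(\lambda\|m\|_ie^{-\alpha R})$, with $\|W_\infty\|_{C^\beta}\le C\lambda\|m\|_i$. On the support of $W$, integration of $\nabla_yF$ along $[o,y]$ and Lemma \ref{cocycle}(a) give
\[
F(v_R,y)=F_\infty(\phi^Rv)+\cO(\|F\|_\cX e^{-\alpha R}).
\]
Finally, apply Lemma \ref{cocycle}(b) to $U$. All the errors are absolutely integrable on $\Omega$, and they are holomorphic in $z$. Up to a holomorphic term $\cO(\lambda\|m\|_i\|F\|_\cX)$, the integral \eqref{piece} is thus equal to
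\[
\mathcal C\big(2z,\Psi[U];\,\eta W_\infty e^h,\,F_\infty\big).
\]
Here the third argument is viewed on $SX$, into which its support embeds. Proposition \ref{dyn}(a) concludes the proof.
\end{proof}

Consider the operators
\[
\mathcal IF(x,y)=\int k\,F(p,y)\,dp,\qquad
\mathcal T_qF(x,y)=\int\big(q(x,p)-q(x,y)\big)\,k\,F(p,y)\,dp,
\]
continued to $\Omega$ by Lemma \ref{branch}.

\begin{lem}\label{operators}
We have $\|\mathcal T_qF\|_\cX\le C\lambda^D[q]\,\|F\|_\cX$ and $\|\mathcal IF\|_\cA\le C\lambda^D\|F\|_\cX$. If $q$ is holomorphic in $z$, so are these operators.
\end{lem}

\begin{proof}
Put $m_q(p)=q(x,p)-q(x,y)$, $m'(p)=\nabla_yS(p,y)-\nabla_yS(x,y)$ and $Y=\nabla_xS$. Integration along $[p,y]$ and $[p,x]$, respectively, gives
\[
\|m_q\|_i\le C[q]e^{-2\alpha i},\qquad\|m'\|_i\le C\lambda e^{-2\alpha(d-i)} .
\]
The first bound also holds for $m_{\nabla_xq}$. For $\Im z>1/2$ we may differentiate under the integral sign:
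\begin{align*}
\nabla_x\mathcal T_qF&=\int\big(m_{\nabla_xq}+m_qm_Y\big)kF\,dp,\\
\nabla_y\mathcal T_qF&=\int\big(m_qm'-\nabla_yq(x,y)\big)kF\,dp+\int m_q\,k\,\nabla_yF(p,y)\,dp .
\end{align*}
By Lemma \ref{branch}, the continuations of $\mathcal T_qF$ and $\nabla_x\mathcal T_qF$ are $\cO(\lambda^D[q]\|F\|_\cX)$. The first integral in the second line has the same bound multiplied by $(1+d)e^{-2\alpha d}$. Since $|\nabla_yF(p,y)|\le\|F\|_\cX e^{-\alpha(d-t+r)}$, the estimate \eqref{absolute} bounds the last integral by
\[
C[q]\,\|F\|_\cX\sum_ie^{-2\alpha i}e^{-\alpha(d-i)}\le C[q]\,\|F\|_\cX\,e^{-\alpha d}.
\]
By Vitali's theorem, continuity in $(x,y)$ and the formulas for the derivatives persist on all of $\Omega$. This proves the first estimate.

For the second, note that $\nabla_x\mathcal IF=\mathcal T_YF$. Also $\mathcal IF$ and $\nabla_y\mathcal IF=\int m'kF+\int k\nabla_yF$ are $\cO(\lambda^D(1+d)\|F\|_\cX)$ by Lemma \ref{branch}. Holomorphy in operator norm follows from pointwise holomorphy and the uniform bounds, by Cauchy's inequalities.
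\end{proof}

\subsection{The fixed point}
Given $F\in\cX$, set
\[
u=\fa(z)\,\mathcal IF+u_B,\qquad u_B(x,y)=\int B(x,p)\,e^{S(p,y)-S(x,y)}F(p,y)\,dp .
\]
The kernel $B$ is supported in $\{d\le1\}$ and maps $L^\infty$ to $C^{1,1/2}$ with norm $\cO(\lambda^D)$. A $y$-derivative of $e^{S(p,y)-S(x,y)}$ produces a factor $\cO(\lambda e^{-2\alpha d})$. Hence $u_B$ and $\nabla_xu_B$ have norm $\cO(\lambda^D\|F\|_\cX)$ in $\cX$, and $\|u\|_\cA\le C\lambda^D\|F\|_\cX$.

Suppose $\Im z>1/2$. Then $Ku$ is the composition of the kernels $K+B$ and $KF$, so that
\[
K^{-1}(H_x-z^2)(Ku)=F+\fa\,\mathcal T_{q_0}F+q_0(u-u_B).
\]
In particular $H_xu$ is locally bounded, and the chain rule gives
\[
(H_x-z^2)(Ke^u)=e^u\Big((H_x-z^2)(Ku)+q_1K(1-u)-K\langle\nabla_xu,\nabla_xu\rangle\Big).
\]
Also $(H_x-z^2)B=\delta_y+(q_0-q_1)K$. Combining these identities, $G=Ke^u+B$ solves $(H_x-z^2)G=\delta_y$ if and only if
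\begin{equation}\label{fixed}
F=-q_0-\fa\,\mathcal T_{q_0}F+q_0u_B+\langle\nabla_xu,\nabla_xu\rangle+(q_1-q_0)(e^{-u}-1+u).
\end{equation}

This equation makes sense in $\cX$ for every $z\in\Omega$. Indeed, $q_1-q_0$ is supported in $\{d\le1\}$, where $u$ and its first derivatives are bounded by $C\|u\|_\cA$. We now fix $D$ large enough. By \eqref{qbounds} and Lemma \ref{operators}, the constant term and the linear terms on the right of \eqref{fixed} have norm $\cO(\lambda^{D-N})$. On the ball $\|F\|_\cX\le\lambda^{-D-1}$, the last two terms are $\cO(\lambda^D\|F\|_\cX^2)$, with Lipschitz constant $\cO(1/\lambda)$.

Take $N=2D+2$ and $\lambda_1$ large. The right-hand side of \eqref{fixed} is then a contraction of this ball. Its fixed point is a locally uniform limit of holomorphic iterates, so it is holomorphic in $z$. It satisfies $\|u\|_\cA\le C/\lambda$.

For $d\ge1$, $G$ has the form stated in Proposition \ref{green}, with $U_z=\chi_0\sum_{k\ge1}z^{-k}b_k+u$. For $\Im z>1/2$ it follows that $G(\cdot,y)\in L^2(M)$, so $G=G_z$ by essential self-adjointness of $H$. Hence $G$ is the holomorphic continuation of $G_z$.

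\subsection{Vanishing of the pressure}
It remains to prove \eqref{ward}. Let $\mathcal F$ be a fundamental domain. By Lemma \ref{cocycle}(b),
\begin{equation}\label{HS}
\int_{\mathcal F}\int_{d(x,y)\ge1}|G_z(x,y)|^2\,dx\,dy\asymp\frac1\lambda\int_1^\infty e^{-2r\Im z}\int_{SX}e^{2\int_0^r\Re\Psi_z(\phi^tv)dt}\,dv\,dr .
\end{equation}
The exponential growth rate of the inner integral on the right is $\Pr(2\Re\Psi_z)$, by the volume lemma \cite{BR}. For $\Im z>0$ the left-hand side is finite, so $\Pr(2\Re\Psi_z)\le2\Im z$. Letting $z\to s$ gives $\Pr(2\Re\Psi_s)\le0$.

Suppose the inequality is strict. Then \eqref{HS} stays bounded as $z\to s$. So does the integral over $\{d\le1\}$, since $G_z=Ke^u+B$. The resolvent identity gives
\[
|\Im G_z(x,y)|\le\Im(z^2)\,\|G_z(\cdot,x)\|_{L^2}\|G_z(\cdot,y)\|_{L^2},
\]
and so $\Im G_s$ vanishes identically. This is absurd, because the argument of $G_s$ is $\pi/4+sd+\cO(1/s)$ for $1\le d\le2$. Proposition \ref{green} is proved.

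\section{A trace formula for all times}\label{sec5}

In each nontrivial conjugacy class of $\Gamma$ fix an element $\gamma$, not necessarily primitive, and a point $o$ on its axis. Put $\ell=\ell(\gamma)$. Let $\mathsf C=\{p_t\}_{t\in\mathbf R}$ be the unit speed geodesic through $p_0=o$ orthogonal to the axis. Let $M^+$ be the side of $\mathsf C$ containing $\gamma o$, and $\nu$ the unit normal pointing into it. Hyperbolicity gives
\begin{equation}\label{sep}
d(\gamma p_t,p_{t'})\ge\max\big(\ell,\ \ell+|t|+|t'|-C\big).
\end{equation}
The \emph{flux} of a kernel $K$ is
\[
\cJ_\gamma(K)=\int_{\mathbf R}(\partial_{\nu,x}-\partial_{\nu,y})\big[K(\gamma x,y)\big]_{x=y=p_t}\,dt .
\]
We will use Green's formula in the form
\begin{equation}\label{stokes}
\int_{M^+}(Ha)\,b-a\,Hb=\int_{\mathsf C}(\partial_\nu a)\,b-a\,\partial_\nu b .
\end{equation}

\subsection{Traces on cylinders as fluxes}

\begin{lem}\label{flux}
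Let $h$ be even with $\widehat h\in C_c^\infty(\mathbf R)$, and put $g(s)=h'(s)/2s$. Then
\[
\int_{\langle\gamma\rangle\backslash M}h(\sqrt H)(\gamma x,x)\,dx=\cJ_\gamma\big(g(\sqrt H)\big).
\]
\end{lem}

\begin{proof}
Consider first $h(s)=e^{-us^2}$, so that $g=-uh$. Let $k_u$ be the heat kernel. Differentiate $\int_{M^+}k_{u-u'}(x,p)k_{u'}(p,y)\,dp$ in $u'$, apply \eqref{stokes}, and integrate over $u'\in(0,u)$. We obtain
\[
\big(\mathbf 1_{M^+}(x)-\mathbf 1_{M^+}(y)\big)k_u(x,y)=\int_0^u\!\!\int_{\mathsf C}\Big(\partial_\nu k_{u-u'}(x,p)\,k_{u'}(p,y)-k_{u-u'}(x,p)\,\partial_\nu k_{u'}(p,y)\Big)dp\,du' .
\]
Set $x=\gamma y$ and integrate over $y\in M$. Gaussian bounds on $k_u$ and $\nabla k_u$, together with \eqref{sep}, justify Fubini's theorem. On the left we integrate over the strip between $\gamma^{-1}\mathsf C$ and $\mathsf C$, which is a fundamental domain for $\langle\gamma\rangle$. On the right we use $\int k_{u-u'}(\gamma y,p)k_{u'}(p',y)\,dy=k_u(\gamma p',p)$, and find $-u\cJ_\gamma(k_u)$. This is the required identity.

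In general, the difference of the two sides is an even distribution $\Theta$ applied to $\widehat h$. By finite propagation speed and \eqref{sep}, $\Theta$ vanishes near $0$, has finite order and grows at most exponentially. We have shown that it annihilates $e^{-t^2/4u}$ for every $u>0$. Injectivity of the Laplace transform in the variable $t^2$ gives $\Theta=0$.
\end{proof}

\subsection{A polynomial bound}

\begin{lem}\label{apriori}
If $g$ is even and $\widehat g$ is smooth and supported in $[-R,R]$, with $R\ge1$, then
\begin{equation}\label{poly}
\sum_\gamma\ell(\gamma)^2\big|\cJ_\gamma(g(\sqrt H))\big|^2\le CR^4\sup_{s\in\operatorname{spec}\sqrt H}(1+s)^{12}|g(s)|^2 ,
\end{equation}
where the sum is over all nontrivial conjugacy classes. For any even Schwartz function $g$, the fluxes converge absolutely, and the left-hand side is bounded by the square of a fixed Schwartz seminorm of $g$.
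\end{lem}

\begin{proof}
Let $K$ be the kernel of $g(\sqrt H)$, and let $\mathcal B$ be a ball whose translates cover $M$. For $\eta\in\Gamma$, let $k(\eta)$ be the supremum of $|\nabla K|$ on $\eta\mathcal B\times\mathcal B$. The operator $H_x+H_y$ is elliptic on $M\times M$, and $H_xK=H_yK$. Local Sobolev estimates give, for a slightly larger ball $\mathcal B'$,
\[
\sum_\eta k(\eta)^2\le C\int_{\mathcal B'}\big\|(1+H)^2g(\sqrt H)\delta_y\big\|^2_{L^2}\,dy\le C\sup_{\operatorname{spec}\sqrt H}(1+s)^{12}|g(s)|^2,
\]
since $(1+H)^{-1}\delta_y\in L^2$.

The kernel $K$ is supported in $\{d\le R\}$. By \eqref{sep}, only $\ell(\gamma)\le R$ and $|t|\le R+C$ contribute to $\cJ_\gamma(K)$. Moving $p_t$ into $\mathcal B$ replaces $\gamma$ by a conjugate. Hence $|\cJ_\gamma(K)|\le CR\max k(\eta)$, the maximum being over the conjugates $\eta$ of $\gamma$. Distinct classes are disjoint, and \eqref{poly} follows. For the last assertion, decompose $\widehat g$ dyadically and sum the square roots of the bounds \eqref{poly}.
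\end{proof}

\subsection{The flux of the Green function}

\begin{prop}\label{gutz}
Put $\mu_\gamma(z)=\Lambda_\gamma^{-1/2}\exp\big(iz\ell(\gamma)+\int_\gamma\Psi_z\big)$. Uniformly in $z\in\Omega$ and $\gamma\neq1$,
\[
\cJ_\gamma(G_z)=-\mu_\gamma(z)\big(1+\cO(e^{-c\ell(\gamma)})\big).
\]
\end{prop}

\begin{proof}
For $d\ge1$ we have $G_z=\fa e^{\mathbf S}$, with $\mathbf S=\chi_0(izd-\frac12\log j)+U_z$. Here $\|\mathbf S\|_\cA\le C\lambda$ and $\|\Re\mathbf S\|_\cA\le C$. Since $j$ grows exponentially, we have $\Re\mathbf S\le C-cd$ if $\kappa_1$ is small and $\lambda_1$ is large. Lemma \ref{cocycle}(b),(c) then give
\begin{equation}\label{decay}
|G_z(\gamma p_t,p_t)|\le C\lambda^{-1/2}|\mu_\gamma(z)|e^{-c|t|}.
\end{equation}
Let $A=4/\alpha$.

\emph{Long orbits: $\ell\ge A\log\lambda$.} Integrate $\nabla_x\nabla_y\mathbf S$ over $[\gamma o,\gamma x]\times[o,y]$ and use \eqref{sep}. This gives
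\begin{equation}\label{factor}
G_z(\gamma x,y)=\frac{G_z(x,\gamma^{-1}o)\,G_z(\gamma o,y)}{G_z(\gamma o,o)}\,e^{\epsilon(x,y)},
\end{equation}
where $\epsilon$ and its first derivatives are $\cO(\lambda e^{-\alpha\ell})$ for $x,y\in\mathsf C$. On the other hand, \eqref{stokes} yields
\[
G_z(\gamma o,\gamma^{-1}o)=\int_{\mathsf C}\Big(\partial_\nu G_z(\gamma o,p)\,G_z(p,\gamma^{-1}o)-G_z(\gamma o,p)\,\partial_\nu G_z(p,\gamma^{-1}o)\Big)dp .
\]
This holds first for $\Im z>1/2$. It then holds on $\Omega$, because the integral converges locally uniformly there. Insert \eqref{factor} in the definition of the flux and estimate the terms involving $\epsilon$ by \eqref{decay}. We get
\[
\cJ_\gamma(G_z)=-\frac{G_z(\gamma o,\gamma^{-1}o)}{G_z(o,\gamma^{-1}o)}+\cO\big(\lambda^2e^{-\alpha\ell}|\mu_\gamma|\big).
\]
The quotient is the exponential of the integral of $\nabla_x\mathbf S(\cdot,\gamma^{-1}o)$ along $[o,\gamma o]$. By Lemma \ref{cocycle}(a), it equals $\mu_\gamma(1+\cO(\lambda e^{-\alpha\ell}))$. Finally, $\lambda^2e^{-\alpha\ell}\le e^{-\alpha\ell/2}$.

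\emph{Short orbits: $\ell\le A\log\lambda$.} We have $U_z(\gamma p_t,p_t)=\cO((\ell+|t|)/\lambda)$. By \eqref{decay}, dropping $U_z$ and the derivatives of $j$ changes the flux by $\cO(\ell\lambda^{-1/2}|\mu_\gamma|)$. What remains is
\[
iz\,\fa(z)\int_{\mathbf R}e^{iz\Phi(t)}b(t)\,dt,\qquad\Phi(t)=d(\gamma p_t,p_t),\quad b=j^{-1/2}(\partial_{\nu,x}-\partial_{\nu,y})d(\gamma x,y).
\]
The phase $\Phi$ is convex, with $\Phi(0)=\ell$ and $\Phi'(0)=0$. Its derivatives are bounded uniformly in $\gamma$, by Lemma \ref{symbols}. Put $j_0=j(\gamma o,o)\asymp\Lambda_\gamma$. Then $b(0)=2j_0^{-1/2}$, and the second variation formula gives $\Phi''(0)=|I-P_\gamma|/j_0\asymp1$ (see \cite{Don}). The amplitude $b\,e^{-(\Phi-\ell)\Im z}$ and its derivatives are $\cO(j_0^{-1/2}e^{-c|t|})$. Stationary phase in $\lambda$ therefore applies uniformly, and the expression equals
\[
-e^{iz\ell}\,|I-P_\gamma|^{-1/2}\big(1+\cO(\lambda^{-1/2})\big)=-\mu_\gamma\big(1+\cO(\lambda^{-1/2}+\Lambda_\gamma^{-1})\big).
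\]
In this range $\ell\lambda^{-1/2}\le Ce^{-c\ell}$, which concludes the proof.
\end{proof}

\section{Convergence of the ensemble variance}\label{sec6}

We now prove Theorem \ref{main}. From here on, $\lambda\ge\lambda_0\ge4\lambda_1$ is again the center of the window. We apply Proposition \ref{dyn} with $\sigma=(\rho\oplus\bar\rho)^{\otimes2}$, so that $\chi_\sigma=(2\Re\chi_\rho)^2\ge0$ and $m(\sigma)=m_\rho$.

\subsection{The large $n$ limit}\label{largen}
Let $h(s)=\psi(L(\lambda-s))+\psi(L(\lambda+s))$, $g=h'/2s$ and $w_\gamma=\cJ_\gamma(g(\sqrt H))$. For $\gamma\in\cP$, Lemma \ref{flux} applied to $\gamma^k$ gives
\[
\int_{\langle\gamma\rangle\backslash M}h(\sqrt H)(\gamma^kx,x)\,dx=\frac1k\,w_{\gamma^k}.
\]
The formula of \cite[\S6.2]{Moy} for the limit variance, which is exact and valid for all $\lambda$ and $L$, thus reads $\Sigma^2(\lambda,L)=Q(w)$, where
\[
Q(w)=2\sum_{\gamma\in\cP}\sum_{k,k'\ge1}\frac{\mathcal V(k,k')}{kk'}\,\Re\chi_\rho(\gamma^k)\,\Re\chi_\rho(\gamma^{k'})\,w_{\gamma^k}w_{\gamma^{k'}},\qquad
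\mathcal V(k,k')=\sum_{e\mid\gcd(k,k')}e .
\]
The quadratic form $Q$ is nonnegative on real families. Since $\mathcal V(k,k')\le kk'$, the Cauchy--Schwarz inequality gives $Q(w)\le C\sum_\gamma\ell(\gamma)^2w_\gamma^2$. In particular, \eqref{poly} with $R=L$ proves the claim in Remark \ref{limits}.

\subsection{Low energies and nonprimitive geodesics}\label{low}
Let $\chi\in C_c^\infty((1/2,2))$ be real and equal to $1$ near $1$. Put
\[
f(s)=\chi(s/\lambda)\,\psi(L(s-\lambda)).
\]
All Schwartz seminorms of $f-\psi(L(\cdot-\lambda))$ are $\cO((\lambda L)^{-\infty})$. Split $h$ into $f(s)+f(-s)$ and a remainder, and split $w=w^1+w^0$ accordingly. By Lemma \ref{apriori},
\begin{equation}\label{w0}
Q(w^0)\le C\sum_\gamma\ell(\gamma)^2|w^0_\gamma|^2=\cO((\lambda L)^{-\infty}).
\end{equation}
We will show that $Q(w^1)=\cO(1)$. It then follows that $\Sigma^2=Q(w^1)+\cO(L^{-2})$.

By Stone's formula and \eqref{decay}, $w^1_\gamma=\frac1\pi\int f'(s)\Im\cJ_\gamma(G_s)\,ds$. Integrate by parts. Then apply Proposition \ref{gutz}, with Cauchy's inequality on discs of radius $c/\ell(\gamma)$. Since $\int|f|\le C/L$, we obtain
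\begin{equation}\label{w1}
w^1_\gamma=\frac1\pi\Im I_\gamma+\cO\Big(\frac{\ell\,e^{-c\ell}}{L\,\Lambda_\gamma^{1/2}}\Big),\qquad
I_\gamma=\int f(s)\,\mu_\gamma'(s)\,ds=\cO\Big(\frac{\ell\,e^{C\ell/\lambda}}{L\,\Lambda_\gamma^{1/2}}\Big),
\end{equation}
where $\ell=\ell(\gamma)$. Recall that $\Lambda_{\gamma^k}=\Lambda_\gamma^k$. For $\lambda_0$ large, the errors in \eqref{w1} and the terms with $k+k'\ge3$ contribute to $Q(w^1)$ at most
\[
CL^{-2}\sum_{\gamma\in\cP}\ell(\gamma)^2\Lambda_\gamma^{-1}e^{-c\ell(\gamma)}=\cO(L^{-2}),
\]
by \eqref{count}. Hence
\begin{equation}\label{reduced}
Q(w^1)=\frac1{4\pi^2}\sum_{\gamma\in\cP}\chi_\sigma(\gamma)\big(|I_\gamma|^2-\Re I_\gamma^2\big)+\cO(L^{-2}).
\end{equation}

\subsection{The universal term}
By \eqref{ward}, the series $\sum_\gamma|\mu_\gamma(s)|^2e^{-\varepsilon\ell(\gamma)}$ converges for every $\varepsilon>0$, locally uniformly in $s$. Since $I_\gamma=-\int f'\mu_\gamma$, we get
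\begin{equation}\label{abel}
\sum_{\gamma\in\cP}\chi_\sigma(\gamma)e^{-\varepsilon\ell(\gamma)}|I_\gamma|^2=\iint f'(s)f'(s')\,\Re Z_\sigma\big(s-s'+i\varepsilon,\Psi_s+\overline{\Psi_{s'}}\big)\,ds\,ds' .
\end{equation}
The potential $\Psi_s+\overline{\Psi_{\bar s'}}$ is holomorphic in $(s,s')$ on a complex neighborhood of $[\lambda/2,2\lambda]^2$ of fixed width. It is $\cO(1/\lambda)$ there, so it lies in the domain of Proposition \ref{dyn} when $\lambda_0$ is large. Its pressure $\Pr$ vanishes on the real diagonal by \eqref{ward}, hence also on the complex diagonal. Therefore
\[
\Pr\big(\Psi_s+\overline{\Psi_{\bar s'}}\big)=(s-s')\,p(s,s'),
\]
with $p$ holomorphic and $\cO(1/\lambda)$ on a slightly smaller neighborhood. By Proposition \ref{dyn}(b), the real part in \eqref{abel} equals
\[
-m_\rho\log\big|\varepsilon-i(s-s')(1-ip)\big|+\Re R\big(s-s'+i\varepsilon,\Psi_s+\overline{\Psi_{s'}}\big).
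\]
The argument of the logarithm is at least $|s-s'|/2$. We may thus let $\varepsilon\to0$, by dominated convergence on the right of \eqref{abel} and monotone convergence on the left. The limit kernel is $-m_\rho\log|s-s'|+\Re R_1(s,s')$, where $R_1$ is holomorphic on the neighborhood and $\cO((1+|s-s'|)^{1/2})$.

Cauchy's inequality gives the same bound for $\partial_s\partial_{s'}R_1$. Since $\int|f(s)|(1+|s-\lambda|)\,ds\le C/L$, two integrations by parts show that $R_1$ contributes $\cO(L^{-2})$. Finally, Plancherel's theorem gives
\[
-\iint f'(s)f'(s')\log|s-s'|\,ds\,ds'=2\pi^2\int_{\mathbf R}|t|\,|\widehat f(t)|^2dt=4\pi^2\int_0^\infty t\,\widehat\psi(t)^2dt+\cO(L^{-2}).
\]
We conclude that
\begin{equation}\label{universal}
\frac1{4\pi^2}\sum_{\gamma\in\cP}\chi_\sigma(\gamma)|I_\gamma|^2=\Sigma^2_\rho+\cO(L^{-2}).
\end{equation}
By \eqref{reduced}, this also proves that $Q(w^1)=\cO(1)$.

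\subsection{The oscillating term}
The sum of the $\chi_\sigma(\gamma)I_\gamma^2$ converges absolutely by \eqref{universal}. The same regularization gives
\[
\sum_{\gamma\in\cP}\chi_\sigma(\gamma)I_\gamma^2=\iint f(s)f(s')\,\partial_s\partial_{s'}\big[Z_\sigma(s+s',\Psi_s+\Psi_{s'})\big]\,ds\,ds' .
\]
Here $\Re(s+s')\asymp\lambda$, so $Z_\sigma$ itself is holomorphic and $\cO(\lambda^{1/2})$ for $\|\Psi\|_{C^\beta}<\kappa$. By the Schwarz lemma, replacing $\Psi_s+\Psi_{s'}$ by $0$ changes it by $\cO(\lambda^{-1/2})$, on a complex neighborhood of fixed width. This changes the double integral by $\cO(L^{-2})$. We are left with
\begin{equation}\label{osc}
\iint f(s)f(s')\,\partial_\zeta^2Z_\sigma(s+s',0)\,ds\,ds'=-\sum_{\gamma\in\cP}\chi_\sigma(\gamma)\frac{\ell(\gamma)^2}{\Lambda_\gamma}\Big(\int f(s)e^{is\ell(\gamma)}ds\Big)^2 .
\end{equation}
The last integral equals $\frac{2\pi}L\widehat\psi(\ell/L)e^{i\lambda\ell}+\cO((\lambda L\ell)^{-\infty})$. By \eqref{count}, replacing $\Lambda_\gamma$ by $|I-P_\gamma|$ costs $\cO(L^{-2})$. The real part of \eqref{osc} is therefore $-4\pi^2\Sigma^2_{\rm osc}+\cO(L^{-2})$. Together with \eqref{reduced} and \eqref{universal}, this proves item (i).

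By Proposition \ref{dyn}(c), the left-hand side of \eqref{osc} is $\cO(L^{-2}\log^2\lambda)$. This proves item (ii).

\subsection{Quadratic convergence on average}
Write $\Sigma^2_{\rm osc}(\mu,L)=\Re\sum_\gamma c_\gamma e^{2i\mu\ell(\gamma)}$ with $c_\gamma\ge0$. Only lengths $\ell(\gamma)\le L$ occur. By \eqref{count}, the sum of the $c_\gamma$ over a unit interval of lengths is $\cO(1/L)$. Majorize $\delta^{-1}\mathbf 1_{[\lambda,\lambda+\delta]}$ by a multiple of a Fej\'er kernel whose Fourier transform is supported in $[-2/\delta,2/\delta]$. This gives
\[
\frac1\delta\int_\lambda^{\lambda+\delta}|\Sigma^2_{\rm osc}(\mu,L)|^2d\mu\le C\sum_{|\ell(\gamma)-\ell(\gamma')|\le1/\delta}c_\gamma c_{\gamma'}\le C\,\frac{1+1/\delta}L .
\]
Item (iii) now follows from item (i). \qed

\section{The Central Limit Theorem for random covers}\label{sec7}

We prove Theorem \ref{clt}. By a theorem of Maoz \cite{Maoz1}, applied as in \cite[\S8.2]{Moy}, the centered variable $N_n-\mathbf EN_n$ converges in distribution as $n\to\infty$ to the finite sum
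\[
\sum_{\gamma}\sum_{e\ge1}y_{\gamma,e}\Big(Y_{\gamma,e}-\frac1e\Big),\qquad
y_{\gamma,e}=2e\sum_{k:\ e\mid k}\frac{\Re\chi_\rho(\gamma^k)}{k}\,w_{\gamma^k}.
\]
Here $\gamma$ runs over unoriented primitive geodesics, and the $Y_{\gamma,e}$ are independent Poisson variables of mean $1/e$. The cumulant of order $m\ge2$ of this sum is $\sum y_{\gamma,e}^m/e$. For $m=2$ it equals $\Sigma^2(\lambda,L)$.

By \eqref{w0} and \eqref{w1}, $|y_{\gamma,e}|\le C\sum_k|w_{\gamma^k}|\le C/L$. So the cumulant of order $m\ge3$ is at most $(C/L)^{m-2}\,\Sigma^2(\lambda,L)$ in absolute value. Along the given sequence these cumulants tend to $0$, while the variance tends to $\Sigma^2_\rho$ by Theorem \ref{main}(ii). The method of moments concludes the proof. \qed

\section{Oscillations below the logarithmic threshold}\label{sec8}

We prove Theorem \ref{sharp}. The perturbation that we use is the one of Schenck \cite{Sch}; see also Dolgopyat--Jakobson \cite{DJ}.

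\subsection{Reduction to a density statement}
For $k\ge1$, let $\mathcal U_k^\pm$ be the set of negatively curved metrics $g$ for which there is $\lambda>k$ such that
\[
|\cos(2\lambda\ell_g(\gamma))\mp1|<1/k\qquad\text{for all $\gamma\in\cP$ with }\ell_g(\gamma)\le L(\lambda).
\]
This set is open, because the ratios $\ell_{g'}(\gamma)/\ell_g(\gamma)$ tend to $1$ uniformly as $g'\to g$, and the length spectrum is discrete.

By \cite[Theorem 5.1]{Moy}, the sum defining $\Sigma^2_{\rm osc}$, with the cosines replaced by $1$, tends to $\Sigma^2_\rho$ as $L\to\infty$. Its terms are nonnegative. Hence, for $g\in\bigcap_k(\mathcal U_k^+\cap\mathcal U_k^-)$, the upper and lower limits of $\Sigma^2_{\rm osc}(\lambda,L(\lambda))$ are $\pm\Sigma^2_\rho$. By Theorem \ref{main}(i) and Baire's theorem, it remains to show that each $\mathcal U_k^\pm$ is dense.

\subsection{Adjusting the lengths}
Fix $g$, take $\lambda$ large, and put $T=L(\lambda)$. Consider the unoriented primitive closed geodesics of length at most $T$. We claim that, for some $\varepsilon\ge e^{-CT}$, each of them, say $\gamma$, contains a point $x_\gamma$ such that the ball $B(x_\gamma,2\varepsilon)$ meets their union only in a single diameter.

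Indeed, two distinct lifts to $M$ cannot stay within a small fixed distance of each other for a time $3T$. Otherwise the commutator of the corresponding elements of $\Gamma$ would move a point by less than the systole, so it would be trivial and the two axes would coincide. Their tangent lines are therefore everywhere at least $e^{-CT}$ apart. By convexity, one lift spends a time at most $\varepsilon e^{CT}$ within distance $2\varepsilon$ of another. At most $e^{CT}$ lifts come near a given unit segment. The claim follows by taking $\varepsilon=e^{-C'T}$ with $C'$ large.

Let $b\ge0$ be a smooth function supported in $(-1,1)$ and equal to $1$ near $0$. Set
\[
u=\sum_\gamma t_\gamma\,b\big(d(\cdot,x_\gamma)/\varepsilon\big),\qquad t_\gamma\ge0 .
\]
The summands have disjoint supports, and the normal derivative of $u$ vanishes along each of our geodesics. These curves therefore remain geodesics for $e^{2u}g$. The length of $\gamma$ depends only on $t_\gamma$, continuously, and increases by at least $c\varepsilon t_\gamma$. So we can choose $t_\gamma\le C/(\lambda\varepsilon)$ to make all the cosines equal to $1$, or all equal to $-1$. Since $u\ge0$, no other closed geodesic acquires a length at most $T$.

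For every $m$,
\[
\|u\|_{C^m}\le C_m\lambda^{-1}e^{C(m+1)T}\longrightarrow0\qquad(\lambda\to\infty),
\]
because $T=o(\log\lambda)$. Thus $e^{2u}g$ is negatively curved for $\lambda$ large, belongs to $\mathcal U_k^\pm$, and tends to $g$. \qed

\end{document}
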